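# Certifying entanglement from the collective spin populations of lattice-trapped dipolar atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the growth of Zeeman populations, measured collectively along one axis, certifies and quantifies entanglement between spin-$s$ atoms coupled by dipolar exchange. We derive a speed limit obeyed by every state of entanglement depth at most $k$, and two-sided bounds on the entanglement per atom. Both hold for mixed and inhomogeneous states under arbitrary dephasing, and require only mean populations. We prove that in a large filled lattice, dipolar dynamics from a Zeeman state breaks the limit for any given $k$, during a time window that does not shrink with the atom number. For the $m=0$ state, the collective correlator $-C_z/N$ equals the entanglement per atom to leading order in time. A companion inequality covers the $\pi/2$ quench used in chromium experiments.

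---

Three-dimensional arrays of magnetic atoms realize spin models with about $10^4$ particles, but are mostly probed through collective measurements. Aziz Alaoui *et al.* [1] used the populations of spin-3 chromium atoms to measure the growth of a two-body correlator $C_z$. Their analysis assumed a homogeneous sample, and they inferred the quantum origin of the signal from its agreement with calculations. A later experiment resolved correlations between alternating planes, and left entanglement certification to future measurements of orthogonal spin components [2].

There is a basic obstacle. At any one time, all statistics of the $z$ components are reproduced by a separable state, obtained by erasing the coherences. Established collective witnesses [3–5] therefore use at least two axes, together with fluctuations resolved at the projection noise level.

Dynamics can supply the missing information. Entanglement has been linked to the statistical speed of a state [6], and to its speed in trace norm [7]. Interaction energies bound the entanglement depth [8], and coherence at a fixed conserved charge implies entanglement [9]. Pair coherence in excess of the excitation density is also a witness [10]. Zhang and Zhou recently gave a collective form of this last criterion for qubits, involving the norm of a matrix of weights and three site-resolved measurement settings [11]. Their inequality is the closest precedent for the case $k=1$ below.

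In this work we turn the population measurement of Ref. [1] into a quantitative entanglement test. The exchange interaction converts pair coherence into a population current, so a second measurement axis is not needed. We obtain bounds on the depth and the amount of entanglement, and prove that dipolar dynamics violates them uniformly in system size. The price is that two numbers characterizing the exchange couplings must be known. All results are analytical, and the proofs are in the Supplemental Material.

We consider $N$ pinned atoms of spin $s\ge1$, with mean fractional populations $p_m$ along $z$. With $S_z=\sum_i s_z^i$, we write

$$
\Sigma_z=N\sum_m m^2p_m,\qquad C_z={\rm Var}(S_z)-\Sigma_z . \tag{1}
$$

If $\langle s_z^i\rangle=0$ for all $i$, as assumed in Ref. [1], $C_z$ is the sum of the connected interatomic correlators. We do not need this assumption.

*Theoretical model.* In the rotating frame, with $\hbar=1$, the Hamiltonian is

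$$
H=H_{\rm ex}+\sum_{i<j}V_{ij}s_z^is_z^j+\sum_i\left[B_Q(s_z^i)^2+B_is_z^i\right],\qquad
H_{\rm ex}=-\frac14\sum_{i\ne j}V_{ij}s_+^is_-^j . \tag{2}
$$

The matrix $V$ is real and symmetric, with zero diagonal. For dipoles, $V_{ij}=V_{dd}(1-3\cos^2\theta_{ij})/r_{ij}^3$.

Our tests assume only that **$H_{\rm ex}$ is the sole term that fails to commute with the operators $s_z^i$**. The remaining terms may be unknown, time dependent, and coupled to an environment. This allows for field gradients, light shifts, and correlated or non-Markovian dephasing.

A state is $k$-producible if it is a mixture of pure states, each of which factorizes into groups of at most $k$ atoms. Otherwise its entanglement depth exceeds $k$. The couplings enter through the operator norm $\|V\|$ and through

$$
V_k^2=\frac1{2N}\max\sum_{i\neq j\ \text{in the same group}}V_{ij}^2 ,
$$

where the maximum is over partitions into groups of at most $k$ atoms. Thus $V_1=0$, and $V_N$ is the effective coupling $V_{\rm eff}$ of Ref. [1]. An upper bound on $V_k$ follows by keeping the $k-1$ largest terms of each row. Although $\sum_j|V_{ij}|$ diverges with size in three dimensions, any arrangement of dipoles with minimum distance $r_{\min}$ obeys $\|V\|\le16V_{dd}/r_{\min}^3$.

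*Speed limit on the populations.* Choose a level $m_0$ with $|m_0|\le s-1$, and define

$$
n=\sum_m|m-m_0|\,p_m,\qquad \gamma=g_{m_0}g_{m_0-1},\qquad g_m^2=s(s+1)-m(m+1).
$$

The depletion $n$ is what spin-exchange experiments starting from one Zeeman level give access to [12,13].

**Theorem 1.** *Every $k$-producible state obeys*

$$
\dot n^2\le\gamma^2\left(V_k^2\,n+\tfrac14\|V\|^2n^2\right). \tag{3}
$$

*For every $V$, the coefficient of $n$ is optimal for each $k$, and the coefficient of $n^2$ is optimal for $k=1$.*

Two measurement times suffice to apply the test. If the state remains separable between $0$ and $t$, integration gives

$$
n(t)\le n(0)\,e^{\gamma\|V\|t/2}. \tag{4}
$$

If it remains $k$-producible, with $V_k>0$, then ${\rm arsinh}(\|V\|\sqrt n/2V_k)$ grows by at most $\gamma\|V\|t/4$. Separable atoms can therefore only amplify a depletion that is already present.

The proof also applies to a fixed partition, with $V_k^2$ replaced by the sum within its groups. This tests entanglement between the alternating planes of Ref. [2] without separating them.

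*Amount of entanglement.* For a pure state, let $e_i$ be one minus the largest eigenvalue of the reduced state of atom $i$. The entanglement per atom $\mathcal E$ is $N^{-1}\sum_ie_i$, averaged over a pure-state decomposition and minimized over decompositions. It is an entanglement monotone [14], and vanishes exactly on separable states.

**Theorem 2.** *For integer $s$ and $m_0=0$, every state obeys*

$$
\frac{|\dot n|/\gamma-\frac12\|V\|n}{V_{\rm eff}+\frac54\|V\|\sqrt n}\;\le\;\sqrt{\mathcal E}\;\le\;\sqrt n . \tag{5}
$$

The lower bound involves only intensive quantities. It thus certifies an amount of entanglement proportional to $N$.

*Entanglement dynamics.* We next show that the tests succeed. Let $\Lambda$ be an upper bound on $\|V\|$, $|B_Q|$ and all $|B_i|$.

**Theorem 3.** *Let any state with $n(0)\le\epsilon^2$ evolve under Eq. (2), and set $\eta=\Lambda t+\epsilon/(\Lambda t)$. There is a constant $c_0>0$, depending only on $s$, such that Eq. (3) is violated whenever*

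$$
\eta<c_0\,V_{\rm eff}^2\,(V_{\rm eff}^2-V_k^2)/\Lambda^4 . \tag{6}
$$

*For $m_0=0$ and $\eta\le c_0V_{\rm eff}^2/\Lambda^2$, the quantities $n$, $\Sigma_z/N$ and $\mathcal E$ all equal $\gamma^2V_{\rm eff}^2t^2/4$, up to a relative error $O(\eta\Lambda^2/V_{\rm eff}^2)$ that is uniform in $N$.*

The two sides of Eq. (5) then coincide to leading order. For ideal preparation ${\rm Var}(S_z)=0$, so $-C_z/N$ is itself the entanglement per atom at short times.

Consider a filled $L\times L\times L$ block whose three nearest-neighbor couplings are at least $V_0$ in modulus. It satisfies

$$
V_{\rm eff}^2-V_k^2\ge3V_0^2\left(k^{-1/3}-L^{-1}\right). \tag{7}
$$

For $L\ge2k^{1/3}$, a depth larger than $k$ is therefore certified at times $\Lambda t\propto k^{-1/3}$, provided that $n(0)$ is below a threshold proportional to $k^{-4/3}$. Neither scale depends on $N$.

To estimate the signal, take $s=3$ and $m_0=0$, so that $\gamma=12$. Ref. [1] has $V_{\rm eff}\simeq h\times4.3$ Hz and $V_{dd}/r_{\min}^3\simeq h\times3$ Hz, which gives the conservative bound $\|V\|\lesssim h\times48$ Hz. At $t=1.1$ ms, Eq. (4) allows $n$ to grow by a factor of about $e^2$. The leading term of the dynamics adds about $3\%$ to $n$, or 300 atoms out of $10^4$. The test should thus succeed for $n(0)\lesssim0.5\%$. This estimate omits higher orders in time, but the validity of the test does not depend on it.

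*Magnetization fluctuations.* The variance measured in Ref. [1] gives a second speed limit, which remains useful when $n$ is large.

**Theorem 4.** *Let $F=N\sum_mf(m)p_m$, with $|f(m+1)-f(m)|\le\ell$, and let $g=\max_mg_m$. Every separable state obeys*

$$
|\dot F|\le\ell\,g^2\,\|V\|\,{\rm Var}(S_z). \tag{8}
$$

Since ${\rm Var}(S_z)$ is conserved, for $s=3$ this gives $|\dot C_z|\le60\|V\|{\rm Var}(S_z)$ and $N|\dot n|\le12\|V\|{\rm Var}(S_z)$. Equation (8) extends the zero-variance statement of Ref. [9] to finite fluctuations. For an ideal Zeeman state evolving under Eq. (2) with $V\neq0$, its right side vanishes while $n(t)$ is analytic and not constant. It is then violated at all times except isolated ones.

*The $\pi/2$ quench.* In Ref. [1] the spins start along $x$, and ${\rm Var}(S_z)=3N/2$ is too large for Eq. (8) to be useful. We replace the variance by the mean populations $q_l$ of the levels $s_x=3-l$, which can be read after a second pulse. Define

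$$
u=\sum_l l\,q_l,\qquad u_2=\sum_{l\ge2}l\,q_l,\qquad v_i=\sum_jV_{ij},\qquad v^2=\frac1N\sum_iv_i^2,\qquad \bar V=\frac1{2N}\sum_iv_i .
$$

**Theorem 5.** *For $s=3$, every separable state obeys*

$$
|\dot C_z|/N\le3\sqrt{10}\;v\sqrt{u_2}+\tfrac{15}2\|V\|\,u . \tag{9}
$$

*Let the spins start in $s_x=3$ and evolve under Eq. (2), with $\Lambda$ also bounding all $|v_i|$. If*

$$
|3V_{\rm eff}^2-4\bar VB_Q|>\tfrac4{\sqrt3}\,v\,|B_Q|, \tag{10}
$$

*then Eq. (9) is violated for $0<t<t_*$. The time $t_*$ depends only on $\Lambda$ and on the margin in Eq. (10).*

For $B_Q=0$, Eq. (10) holds in every geometry with $V\ne0$. For the values of Ref. [1], $\bar V=h\times(-0.6)$ Hz and $B_Q=h\times(-5.1)$ Hz, it holds when $v<h\times3.6$ Hz. Uniform row sums would give $v=h\times1.2$ Hz.

We now discuss the limits of the method. Random vacancies are allowed, provided that the bounds used for $\|V\|$, $V_k$ and $v$ hold in every shot. Any other process that changes populations must be bounded, and its contribution subtracted from the measured rate. In particular, doubly occupied sites must be emptied first. We therefore do not claim that the published data of Ref. [1] already violate these inequalities. The tests also need a population current, so they say nothing about the thermalized state at long times.

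In conclusion, the growth of collective populations provides a rigorous measure of the depth and amount of entanglement in large dipolar arrays. It requires no assumption of purity or homogeneity, and no simulation of the many-body state.

## Supplemental material

We repeatedly use the following inequality, valid for any matrix $W$ and any vectors $\psi_j$:

$$
\sum_i\Big\|\sum_jW_{ij}\psi_j\Big\|^2\le\|W\|^2\sum_j\|\psi_j\|^2 . \tag{S1}
$$

We write ${\rm Im}\,X=(X-X^\dagger)/2i$. Under our assumption on the dynamics, the mean of $\sum_if(s_z^i)$ changes only through the commutator with $H_{\rm ex}$. This gives

$$
\dot F=-\frac12\sum_{i\ne j}V_{ij}\,{\rm Im}\langle T^is_-^j\rangle,\qquad
T=\sum_m[f(m+1)-f(m)]\,g_m|m+1\rangle\langle m| . \tag{S2}
$$

### Proof of the speed limit (Theorem 1)

Introduce two operators that move an atom toward $m_0$:

$$
a=\sum_{m\ge m_0}\frac{g_m}{g_{m_0}}|m\rangle\langle m+1|,\qquad
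b=\sum_{m<m_0}\frac{g_m}{g_{m_0-1}}|m+1\rangle\langle m| .
$$

Then $s_+=g_{m_0}a^\dagger+g_{m_0-1}b$. For $f=|m-m_0|$ we have $T=g_{m_0}a^\dagger-g_{m_0-1}b$. The Hermitian terms drop out of Eq. (S2), leaving

$$
N\dot n=\gamma\,{\rm Im}\langle P\rangle,\qquad P=\sum_{i\ne j}V_{ij}a_ib_j . \tag{S3}
$$

Let $d_\pm=\max\{\pm(s_z-m_0),0\}$ and $D_\pm=\sum_i\langle d_\pm^i\rangle$, so that $D_++D_-=Nn$. We claim that

$$
a^\dagger a\le d_+,\qquad b^\dagger b\le d_-,\qquad [a,a^\dagger]\le1,\qquad [b,b^\dagger]\le1 . \tag{S4}
$$

All these operators are diagonal. Since $g_m^2=(s-m)(s+m+1)$, we have $g_{m_0+l}^2\le(1+l)g_{m_0}^2$ for $l\ge0$, which is the first inequality. The entries of $[a,a^\dagger]$ are $0$ below $m_0$, $1$ at $m_0$, and $-2m/g_{m_0}^2$ above it. The last are at most $1$, because $g_{m_0}^2\ge s-m_0\ge-2m_0$. The statements for $b$ follow by the reflection $m\to-m$.

Now let $\Psi$ be a product over groups of at most $k$ atoms, and let $W$ be the part of $V$ that connects atoms in the same group. Since $W$ consists of diagonal blocks of $V$, we have $\|W\|\le\|V\|$. Also $\sum_{ij}W_{ij}^2\le2NV_k^2$. Set

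$$
\alpha_i=\langle a_i\rangle,\qquad\beta_i=\langle b_i\rangle,\qquad K_i=\sum_jW_{ij}(b_j-\beta_j).
$$

Connected correlations vanish between different groups, so

$$
\langle P\rangle=\sum_{ij}V_{ij}\alpha_i\beta_j+\sum_i\langle K_i(a_i-\alpha_i)\rangle . \tag{S5}
$$

Equations (S1) and (S4) give

$$
\sum_i\|(a_i-\alpha_i)\Psi\|^2\le D_+-\|\alpha\|^2,\qquad
\sum_i\|K_i\Psi\|^2\le\|V\|^2(D_--\|\beta\|^2). \tag{S6}
$$

Moreover $[K_i,K_i^\dagger]=\sum_jW_{ij}^2[b_j,b_j^\dagger]$, so

$$
\sum_i\|K_i^\dagger\Psi\|^2\le2NV_k^2+\|V\|^2(D_--\|\beta\|^2). \tag{S7}
$$

Two applications of the Cauchy–Schwarz inequality yield

$$
\begin{aligned}
|\langle P\rangle|&\le\|\alpha\|\,\|V\|\,\|\beta\|+\sqrt{D_+-\|\alpha\|^2}\,\sqrt{2NV_k^2+\|V\|^2(D_--\|\beta\|^2)}\\
&\le\sqrt{D_+\,(2NV_k^2+\|V\|^2D_-)} .
\end{aligned}
$$

The last expression is a geometric mean of affine functions of the state, hence concave. The bound therefore extends to all $k$-producible mixtures. It also holds with $D_+$ and $D_-$ exchanged. Averaging the squares of the two bounds and using $D_+D_-\le N^2n^2/4$ proves Eq. (3).

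For optimality at $k=1$, let $w$ be a real unit eigenvector of $V$ whose eigenvalue has modulus $\|V\|$. Put atom $i$ in the normalized state proportional to

$$
|m_0\rangle+x\,w_i\big(|m_0+1\rangle+i|m_0-1\rangle\big).
$$

As $x\to0$, we have $Nn\simeq2x^2$ and $N|\dot n|\simeq\gamma\|V\|x^2$, which saturates Eq. (3).

For general $k$, take a partition that attains $V_k$. Put each group in the normalized state proportional to $(1+ix\sum W_{ij}a_i^\dagger b_j^\dagger)|m_0\cdots m_0\rangle$, with the sum running over that group. As $x\to0$, we have $n\simeq4x^2V_k^2$ and $\dot n\simeq2\gamma xV_k^2$. Hence $\dot n^2/n\to\gamma^2V_k^2$. ∎

### Bounds on the entanglement per atom (Theorem 2)

For a pure state, $e_i\le1-\langle0|\rho_i|0\rangle\le\langle|s_z^i|\rangle$, where $\rho_i$ is the reduced state of atom $i$. This proves the upper bound.

For the lower bound, take any pure state and use Eqs. (S5)–(S7) with $W=V$. Let $\chi$ be a leading eigenvector of $\rho_i$. Set $\pi=|\chi\rangle\langle\chi|$ and $\pi'=1-\pi$, so that $\|\pi'\Psi\|^2=e_i$. With $a_\chi=\langle\chi|a|\chi\rangle$, we have $a=a\pi'+\pi'a\pi+a_\chi\pi$.

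The operator $K_i$ does not act on atom $i$ and has zero mean, so $\langle\pi K_i\rangle=-\langle\pi'K_i\rangle$. It follows that

$$
\langle K_i(a_i-\alpha_i)\rangle=\langle K_ia_i\pi'\rangle+\langle MK_i\rangle,\qquad M=\pi'a\pi-a_\chi\pi' .
$$

Here $M=\pi'M$, and $\|M\|^2=\|\pi'a\chi\|^2+|a_\chi|^2=\|a\chi\|^2$. For $m_0=0$ we have $a^\dagger a+b^\dagger b\le1$, so $\|M\|\le1$.

Define $E=\sum_ie_i$, $E_+=\sum_i\|a_i\pi_i'\Psi\|^2$ and $E_-=\sum_i\|b_i\pi_i'\Psi\|^2$. Then $E_++E_-\le E$, and

$$
|\langle P\rangle|\le\tfrac12\|V\|Nn+\sqrt{E_+(2NV_{\rm eff}^2+\|V\|^2D_-)}+\|V\|\sqrt{ED_-} .
$$

Average this with the same bound with $+$ and $-$ exchanged, and apply the Cauchy–Schwarz inequality. With $\mathcal E=E/N$,

$$
\begin{aligned}
|\dot n|/\gamma&\le\tfrac12\|V\|n+\sqrt{\mathcal E\left(V_{\rm eff}^2+\tfrac14\|V\|^2n\right)}+\|V\|\sqrt{\mathcal En/2}\\
&\le\tfrac12\|V\|n+V_{\rm eff}\sqrt{\mathcal E}+\tfrac54\|V\|\sqrt{\mathcal En}.
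\end{aligned}
$$

The last line is concave in $(n,\mathcal E)$. Averaging it over an optimal decomposition of a mixed state proves Eq. (5). ∎

### Size-independent short-time expansion (Theorem 3)

Below, $c$ and the constants in $O(\cdot)$ depend only on $s$. Fix a single-atom state $\phi$, and write $\langle\cdot\rangle_0$ for averages in $\Psi_0=\phi^{\otimes N}$. For any state, let $\nu$ be the mean fraction of atoms that are not in $\phi$.

**Lemma.** *For single-atom operators $X,Y,Z$ of norm at most one, define*

$$
O_1=\sum_iw_iX_i,\qquad O_2=\sum_{i\ne j}W_{ij}X_iY_j,\qquad O_3=\sum_{i,j,l\ \rm distinct}V_{ij}V_{il}X_iY_jZ_l ,
$$

*where $W$ has zero diagonal. Then $|\langle O_r\rangle-\langle O_r\rangle_0|\le c\,\kappa_rN\sqrt\nu$, with*

$$
\kappa_1=\Big(\frac1N\sum_i|w_i|^2\Big)^{1/2},\qquad\kappa_2=\|W\|,\qquad\kappa_3=\|V\|^2+\max_iv_i^2 .
$$

*The term in $v_i$ can be dropped if $Y$ or $Z$ has zero mean in $\phi$.*

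*Proof.* Let $\Psi$ be a purification of the state. Write $X=X^0+X^-+X^+$, where

$$
X^0=\langle\phi|X|\phi\rangle,\qquad X^+=(X-X^0)|\phi\rangle\langle\phi|,\qquad X^-=(X-X^0)(1-|\phi\rangle\langle\phi|).
$$

Both $X^-$ and $(X^+)^\dagger$ annihilate $\phi$ and have norm at most $2$. Hence

$$
\sum_i\|X_i^-\Psi\|^2\le4N\nu,\qquad\sum_i\|(X_i^+)^\dagger\Psi\|^2\le4N\nu . \tag{S8}
$$

The bound for $O_1$ follows by the Cauchy–Schwarz inequality.

For $O_2$, let $h_i=\sum_jW_{ij}Y_j$. By Eq. (S1), both $\sum_i\|h_i\Psi\|^2$ and $\sum_i\|h_i^\dagger\Psi\|^2$ are at most $N\|W\|^2$. Let $X_i^-$ act to the right and $X_i^+$ to the left. By Eq. (S8), these terms contribute at most $c\|W\|N\sqrt\nu$, and they vanish in $\Psi_0$. The term in $X^0$ is of type $O_1$ with $\kappa_1\le\|W\|$.

For $O_3$, decompose $Y$ and $Z$ in the same way. The matrix with entries $V_{ij}^2$ has row sums, and hence norm, at most $\|V\|^2$. There are three cases.

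1. The term in $Y^0Z^0$ is of type $O_1$, with $w_i=v_i^2-\sum_jV_{ij}^2$. It is absent if $Y^0$ or $Z^0$ vanishes.
2. A term in $Y^0Z^\pm$ is proportional to $\sum_iv_iX_i\sum_lV_{il}Z_l^\pm$, minus an $O_2$ with entries $V_{il}^2$. The first part vanishes in $\Psi_0$. By Eqs. (S1) and (S8), and $\sum_iv_i^2\le N\|V\|^2$, it is at most $c\|V\|^2N\sqrt\nu$. Terms in $Y^\pm Z^0$ are identical.
3. In the remaining terms, the factors on sites $j\ne l$ commute. Place any "$+$" factor to the left of any "$-$" factor, then add and subtract the terms with $j=l$. The subtracted terms form an $O_2$ with entries $V_{ij}^2$. What remains is $\sum_ih_iX_ih_i'$, where $h_i$ and $h_i'$ are $V$-weighted sums, and at least one of $h_i^\dagger$ and $h_i'$ annihilates $\Psi_0$. Equations (S1) and (S8) bound it by $c\|V\|^2N\sqrt\nu$. ∎

Let $A$ be the sum over atoms of a fixed single-atom observable. Then $i[H,A]$ is a sum of a bounded number of operators of types $O_1$ and $O_2$. The double commutator contains:

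- operators $O_1$ with weights at most $\Lambda^2$;
- operators $O_2$ with entries $B_QV_{ij}$, $B_iV_{ij}$, $V_{ij}B_j$ or $V_{ij}^2$;
- operators $O_3$.

The lemma therefore gives

$$
\langle\dot A\rangle=\langle\dot A\rangle_0+O(\Lambda N\sqrt\nu),\qquad
\langle\ddot A\rangle=\langle\ddot A\rangle_0+O(\Lambda^2N\sqrt\nu). \tag{S9}
$$

In general the second relation requires $|v_i|\le\Lambda$. This is not needed when $\phi=|m_0\rangle$ and $A$ is diagonal. In that case each $O_3$ inherits one of its factors $Y,Z$ from $[H_{\rm ex},A]$. That factor changes $m$, so it has zero mean in $\phi$.

Apply the first relation to $A=\sum_i(1-|\phi\rangle\langle\phi|_i)$, for which $\langle\dot A\rangle_0=0$. It gives $|\dot\nu|\le c\Lambda\sqrt\nu$, hence

$$
\sqrt{\nu(t)}\le\sqrt{\nu(0)}+c\Lambda t . \tag{S10}
$$

Now take $\phi=|m_0\rangle$, so that $\nu(0)\le\epsilon^2$, and take $A=\sum_i|s_z^i-m_0|$. We have $A\Psi_0=0$, and $H\Psi_0$ equals $-\frac\gamma4P^\dagger\Psi_0$ plus a multiple of $\Psi_0$. Therefore

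$$
\langle\dot A\rangle_0=0,\qquad\langle\ddot A\rangle_0=2\langle HAH\rangle_0=\tfrac12\gamma^2NV_{\rm eff}^2 .
$$

Equations (S9) and (S10) give $\dot n(0)=O(\Lambda\epsilon)$ and $\ddot n=\frac12\gamma^2V_{\rm eff}^2+O(\Lambda^2\epsilon+\Lambda^3t)$. Integrating, for $\eta\le1$,

$$
\dot n=\tfrac12\gamma^2V_{\rm eff}^2t+O(\Lambda^2t\eta),\qquad
n=\tfrac14\gamma^2V_{\rm eff}^2t^2+O(\Lambda^2t^2\eta). \tag{S11}
$$

Since $V_k\le V_{\rm eff}\le\Lambda$, it follows that

$$
\dot n^2/\gamma^2-V_k^2n-\tfrac14\|V\|^2n^2=\tfrac14\gamma^2t^2V_{\rm eff}^2(V_{\rm eff}^2-V_k^2)+O(\Lambda^4t^2\eta).
$$

This is positive under Eq. (6) when $c_0$ is small enough.

For $m_0=0$, the same calculation applies to $A=\sum_i(s_z^i)^2$. The leading term is unchanged, because $P^\dagger\Psi_0$ populates only $m=\pm1$. Inserting Eq. (S11) into both sides of Eq. (5) gives the statement on $\mathcal E$. ∎

### Bound by the magnetization variance (Theorem 4)

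For a pure single-atom state with amplitudes $\psi_m$, let $\xi=\sum_m|\psi_m||\psi_{m+1}|$. We first show that $\xi^2\le2{\rm Var}(s_z)$.

Set $w(\theta)=\sum_m|\psi_m|e^{i(m+s)\theta}$ and $\mu=s+\langle s_z\rangle$. Then $\xi$ is the average of $|w|^2\cos\theta$ over the circle, and ${\rm Var}(s_z)$ is the average of $|(-i\partial_\theta-\mu)w|^2$. The diamagnetic inequality $|(-i\partial_\theta-\mu)w|\ge\big|\partial_\theta|w|\big|$ holds almost everywhere. The Fourier coefficients $r_l$ of $|w|$ therefore satisfy

$$
\sum_l|r_l|^2=1,\qquad\sum_ll^2|r_l|^2\le{\rm Var}(s_z),\qquad\xi\le\sum_l|r_l||r_{l+1}| .
$$

Apply the Cauchy–Schwarz inequality to the last sum, separating in each product the factor farther from $l=0$. This gives

$$
\xi^2\le(1-|r_0|^2)(1+|r_0|^2)\le2{\rm Var}(s_z).
$$

In a pure product state, $|\langle T^i\rangle|\le\ell g\xi_i$ and $|\langle s_-^i\rangle|\le g\xi_i$. Equation (S2) then gives

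$$
|\dot F|\le\tfrac12\ell g^2\|V\|\sum_i\xi_i^2\le\ell g^2\|V\|{\rm Var}(S_z).
$$

The variance is concave in the state, so the bound extends to mixtures. ∎

### Calculation for the $\pi/2$ quench (Theorem 5)

For $f=m^2$ we have $T=T_x+iT_y$, with $T_x=\{s_x,s_z\}$ and $T_y=\{s_y,s_z\}$. In a pure product state, put $y_j=s-\langle s_x^j\rangle$, so that $\sum_jy_j=Nu$. Equation (S2) becomes

$$
\dot\Sigma_z=-\frac s2\sum_iv_i\langle T_y^i\rangle+\frac12\sum_{ij}V_{ij}\left(\langle T_x^i\rangle\langle s_y^j\rangle+\langle T_y^i\rangle y_j\right). \tag{S12}
$$

For the first sum, use $T_y={\rm Im}(s_y+is_z)^2$. Let $\psi_l$ be the amplitudes of one atom in the basis $s_x=s-l$. Then

$$
|\langle T_y\rangle|\le\sum_l\sqrt{l+2}\,|\psi_{l+2}|\,\sqrt{(l+1)(2s-l)(2s-l-1)}\,|\psi_l| .
$$

For $s=3$, the product under the second root is at most $40$. Hence $\langle T_y\rangle^2\le40\sum_{l\ge2}l|\psi_l|^2$, and the first term of Eq. (S12) is at most $\frac32Nv\sqrt{40u_2}$ in modulus.

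For the second sum, represent the spin as $2s$ symmetrized qubits. On any two of them, $\langle s_x\rangle=s\langle1\otimes\sigma_x\rangle$ and $\langle T_x\rangle=s(2s-1)\langle\sigma_x\otimes\sigma_z\rangle$, and likewise for $y$. These four Pauli products anticommute pairwise, so their squared means sum to at most one. For each atom this gives

$$
\frac{\langle T_x\rangle^2+\langle T_y\rangle^2}{(2s-1)^2}+\langle s_y\rangle^2+y^2\le s^2-\langle s_x\rangle^2+y^2=2sy .
$$

The second term of Eq. (S12) is therefore at most $\frac12s(2s-1)\|V\|Nu$ in modulus. The total bound is concave in $(u,u_2)$, and $\dot C_z=-\dot\Sigma_z$. This proves Eq. (9).

For the dynamics, take $\phi=|s_x=s\rangle$. We first recover the initial curvature of $\Sigma_z$ known from Refs. [1,2], now including the fields $B_i$. Write $H=-\frac12\sum_{i<j}V_{ij}\,\mathbf s^i\cdot\mathbf s^j+H'$, where $H'$ is diagonal. The state $\Psi_0$ is an eigenvector of the first term, so only $H'$ contributes to the initial derivative of Eq. (S2).

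Let $\mu_i$ be the average of the initial and final values of $m$ in a transition of atom $i$. The operator $T^is_-^j$ changes $H'$ by $(2B_Q-\frac32V_{ij})\mu_i$, plus terms independent of $\mu_i$. The matrix elements of $T$ are $2\mu$ times those of $s_+$. In the state $\phi$, the contributions to $\langle s_+\rangle=s$ are binomially distributed in $\mu$, with zero mean and variance $(2s-1)/4$. Thus $\dot\Sigma_z(0)=0$, and

$$
\ddot\Sigma_z(0)=-\frac{s^2(2s-1)}4\sum_{i\ne j}V_{ij}\left(2B_Q-\tfrac32V_{ij}\right)=\frac{45N}4\left(3V_{\rm eff}^2-4\bar VB_Q\right).
$$

In $H\Psi_0$, only the quadratic Zeeman term produces an atom with $l\ge2$. It produces $l=2$, with amplitude of modulus $\frac12|B_Q|\sqrt{s(2s-1)}$. Hence $\ddot u_2(0)=15B_Q^2$. Equations (S9) and (S10) now give

$$
\frac{\dot\Sigma_z}N=\frac{45}4(3V_{\rm eff}^2-4\bar VB_Q)\,t+O(\Lambda^3t^2),\qquad
u_2=\frac{15}2B_Q^2t^2+O(\Lambda^3t^3),\qquad u=O(\Lambda^2t^2).
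$$

For $\Lambda t\le1$, the right side of Eq. (9) is at most $15\sqrt3\,v|B_Q|t+O(\Lambda^{5/2}t^{3/2})$. Comparing the terms linear in $t$ gives Eq. (10) and the statement on $t_*$. ∎

### Bounds on the coupling constants

The bound on $\|V\|$ uses the smearing argument of Onsager [15]. Given real numbers $x_i$, place around atom $i$ a ball of radius $R=r_{\min}/2$, uniformly magnetized along $z$ with total moment $x_i$. The balls do not overlap, so they interact as point dipoles. In Gaussian units, their magnetostatic energy is

$$
U=\frac1{2V_{dd}}\sum_{i\ne j}V_{ij}x_ix_j+\frac1{2R^3}\sum_ix_i^2 .
$$

In Fourier space, $U$ is $2\pi$ times the squared norm of the longitudinal part of the magnetization $\mathbf M$. Therefore $0\le U\le2\pi\int\mathbf M^2=3\sum_ix_i^2/(2R^3)$. All eigenvalues of $V$ thus lie between $-8V_{dd}/r_{\min}^3$ and $16V_{dd}/r_{\min}^3$.

For Eq. (7), note that $N(V_{\rm eff}^2-V_k^2)$ is the minimum, over partitions, of the sum of $V_{ij}^2$ over pairs $i<j$ in different groups. The block contains $3L^2$ lines parallel to the lattice axes. The Loomis–Whitney inequality [16] states that the three axial projections of a set of $r$ sites have sizes whose product is at least $r^2$. A group of $r\le k$ atoms therefore meets at least $3r^{2/3}\ge3rk^{-1/3}$ lines. A line that meets $j$ groups contains at least $j-1$ nearest-neighbor pairs in different groups. There are thus at least $3Nk^{-1/3}-3L^2$ such pairs, which proves Eq. (7).
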